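# Weingarten transformations of hyperbolic nets via null polarities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huhnen-Venedey and Schief proved that a Weingarten transformation of a discrete asymptotic net extends uniquely to the hyperboloids glued into its faces. We give a one-page proof. On each face, the new hyperboloid is the image of the old one under a null polarity. These images fit together because a plane meets a line in one point. We also give short proofs of the description of Weingarten pairs by the discrete BKP equation, and of the global existence of pairs made of finite patches.

## 1. Known results and what is new

Hyperbolic nets were introduced by Huhnen-Venedey and Rörig [HR]. Their description by weights is in [SWP] and [HS]. The main theorem of Huhnen-Venedey and Schief [HS] is the existence and uniqueness of their Weingarten transforms, which is Theorem 1 below. We use the numbering of the arXiv version of [HS].

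The proof in [HS] has three stages.

1. Two consistency lemmas for the tangency condition, based on the generalized Menelaus theorem, yield an auxiliary class of Bäcklund transformations (Lemmas 20 and 23, Proposition 25).
2. Cox's theorem and repeated "Cox deformations" treat a single cube (Lemma 29, Theorem 31, Corollary 34).
3. The Weingarten property is propagated from cube to cube in a Bäcklund pair (Proposition 36, Theorem 40).

Remarks 38 and 43 there give two shortcuts. Lemma 23 follows from Theorem 31, and the consistency on one cube follows from the star–triangle relation for Moutard coefficients. I know of no other proof.

**What is new** is the proof. We write the transformation down explicitly: on each face it is the polarity of the hyperboloid followed by a null polarity. This replaces all three stages. The proof uses no incidence theorem, no Lelieuvre representation and no star–triangle relation. Its only lemma concerns a $4\times4$ matrix and is proved in full. The BKP equation becomes the statement that the plane at infinity contains its own null point.

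We also reprove the companion results of [HS], using one further lemma.

| Here | In [HS] | Content |
|---|---|---|
| Theorem 1 | Theorems 31, 40; Corollary 34 | existence and uniqueness of the transform |
| Theorem 2 | Theorem 44; Remark 45 | the weights are the BKP $\tau$-function |
| Theorems 2, 3 | Theorem 49 | finite patches and positivity |
| Theorem 4 | Proposition 51 | global existence for finite patches |

No result of [HS] is used. Their auxiliary Bäcklund transformations are not needed and are not treated.

The ingredients are classical. Mutually inscribed tetrahedra and their relation to null polarities are due to Möbius [M]; for their treatment by a transition matrix see [B]. The cubes of asymptotic nets are known to be such pairs of tetrahedra [BS]. That a null polarity maps a surface to a Weingarten transform is a fact of classical line geometry. Section 5 uses the discrete Moutard transformation [NS, D] and the function $\Phi$ of [HS].

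## 2. Definitions and the main theorem

We regard $\mathbb R^3$ as part of $\mathbb{RP}^3$. Let $I\ni0$ be an interval of integers, and colour $\mathbb Z^2\times I$ black and white by parity. Edges and faces within a layer $\mathbb Z^2\times\{k\}$ are *horizontal*, and the others are *vertical*. Subscripts on lattice functions denote shifts, as in $x_i(z)=x(z+e_i)$.

An **A-net** is a map $x:\mathbb Z^2\times I\to\mathbb R^3$ such that every face is a non-planar quadrilateral and every vertex lies in one plane, its *vertex plane*, with all its neighbours. If $I=\{0,1\}$, the two layers $x,\tilde x$ are **discrete Weingarten transforms** of each other.

As in [HS], nets are assumed generic. We need only the following.

> **(G)** No elementary cube has both its four black vertices collinear and its four white vertices collinear.

Genericity in [HS] includes the stronger condition that the four diagonals of two opposite faces are skew (Fig. 20 there). Section 6 shows that (G) cannot simply be dropped.

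**Weights** are a nowhere vanishing real function $\rho$ on the vertices. They define lifts $X=\rho\cdot(x,1)\in\mathbb R^4$. Each horizontal face then carries the **hyperboloid** parametrized along its rulings by
$$X(s,t)=(1-s)(1-t)X+s(1-t)X_1+(1-s)tX_2+stX_{12}.$$
In the basis $X,X_1,X_2,X_{12}$ it is the quadric $y_0y_3=y_1y_2$. It contains the four edge lines, so its tangent planes at the corners are the vertex planes.

The **cross vertex** of an edge $vw$ is the point $[X(v)+X(w)]$. Knowing this point is the same as knowing $\rho(v)/\rho(w)$.

A weighted layer is a **pre-hyperbolic net** if the hyperboloids of adjacent faces have the same tangent planes along their common edge line. It is a **hyperbolic net** if, in addition, $\rho$ has constant sign. In that case $0\le s,t\le1$ gives a finite patch in each face.

Two points $y,\tilde y$ of two surfaces, with tangent planes $E,\tilde E$, have the **Weingarten property** if
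$$\tilde y\in E\qquad\text{and}\qquad y\in\tilde E.\tag{W}$$
When the points are distinct and the planes are distinct, this says that the line $y\vee\tilde y$ equals $E\cap\tilde E$.

Two pre-hyperbolic nets $(x,\rho)$ and $(\tilde x,\tilde\rho)$ form a **Weingarten pair** if $x,\tilde x$ are discrete Weingarten transforms and corresponding hyperboloids satisfy (W) at corresponding cross vertices [HS, Definitions 32 and 35].

**Theorem 1.** *Let $(x,\rho)$ be a pre-hyperbolic net and $\tilde x$ a discrete Weingarten transform of $x$. There are weights $\tilde\rho$, unique up to a constant factor, for which (W) holds at all corresponding cross vertices. For these weights:*

*(a) $(\tilde x,\tilde\rho)$ is a pre-hyperbolic net.*

*(b) Corresponding hyperboloids satisfy (W) at all points with equal parameters $(s,t)$. Thus they are classical Weingarten transforms of each other.*

*(c) The discrete BKP equation holds:*
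$$\rho\tilde\rho_{12}-\rho_1\tilde\rho_2-\rho_2\tilde\rho_1+\rho_{12}\tilde\rho=0.\tag{1}$$

## 3. Proof of the main theorem

A **null polarity** $\pi$ is the operation of taking orthogonal complements for a nondegenerate skew-symmetric form on $\mathbb R^4$. It exchanges points and planes. It satisfies $y\in\pi(y)$ for every point $y$, and $\pi(E)\in E$ for every plane $E$.

**Lemma 1 (Möbius).** *Let $A_1A_2A_3A_4$ and $\tilde A_1\tilde A_2\tilde A_3\tilde A_4$ be opposite faces of a cube of an A-net, with $A_i$ adjacent to $\tilde A_i$. Let $P_i,\tilde P_i$ be the vertex planes. There is a null polarity $\pi$ with $\pi(P_i)=\tilde A_i$ for all $i$.*

*Proof.* Indices are taken modulo 4. Use representatives of $A_1,\dots,A_4$ as a basis. Let the $i$-th row of $M=(m_{ij})$ be an equation of the plane $\tilde P_i=\tilde A_{i-1}\tilde A_i\tilde A_{i+1}$. These planes bound a tetrahedron, so $M$ is invertible and the $i$-th column of $M^{-1}$ represents $\tilde A_{i+2}$.

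Since $A_i\in\tilde P_i$, the diagonal of $M$ is zero. Since $\tilde A_{i+2}$ lies in $P_{i+2}$, which is the $i$-th coordinate plane, the diagonal of $M^{-1}$ is zero too. So the principal $3\times3$ minors of $M$ vanish:
$$m_{ij}m_{jk}m_{ki}+m_{ji}m_{kj}m_{ik}=0 .$$
Call a pair $ij$ *good* if $m_{ji}=-m_{ij}$. The identity shows that if $ij$ and $jk$ are good with nonzero entries, then $ik$ is good.

The side faces of the cube are non-planar, so $m_{i,i\pm1}\neq0$. Rescale rows $2,3,4$ in turn to make $12$, $23$ and $34$ good. Then $13$ and $24$ are good.

If $m_{13}=m_{24}=0$, then $A_1,A_3$ lie on the line $\tilde P_1\cap\tilde P_3=\tilde A_2\tilde A_4$, and likewise $A_2,A_4$ lie on $\tilde A_1\tilde A_3$. This contradicts (G). So one of the triples $1,3,4$ and $1,2,4$ shows that $14$ is good.

Thus $M$ is skew-symmetric and defines a null polarity with $\pi(A_i)=\tilde P_i$. Hence $\pi(P_i)=\tilde P_{i-1}\cap\tilde P_i\cap\tilde P_{i+1}=\tilde A_i$. ∎

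*Proof of Theorem 1.*

**One face.** Let $h$ be the hyperboloid of a face of $x$, and $\beta$ its polarity. Let $\pi$ be given by Lemma 1 for this face and the corresponding face of $\tilde x$. Consider the collineation
$$T=\pi\circ\beta .$$
It sends a point $y\in h$ and its tangent plane $E=\beta(y)$ to
$$\tilde y=\pi(E),\qquad \tilde E=\pi(y),$$
which are a point of $T(h)$ and its tangent plane. Since $\pi$ is null, (W) holds.

At the corners, $T(A_i)=\pi(P_i)=\tilde A_i$. Represent $T$ by a linear map, and take the images of $X,X_1,X_2,X_{12}$ as lifts of the new corners. This defines weights on the new face with $\tilde X(s,t)=TX(s,t)$. These weights satisfy (b).

**Gluing and uniqueness.** Let $\ell,\tilde\ell$ be corresponding edge lines. They are skew, because the vertical face between them is non-planar. For points $y\in\ell$ and $\tilde y\in\tilde\ell$, the tangent planes satisfy $E\supset\ell$ and $\tilde E\supset\tilde\ell$. So (W) forces
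$$\tilde y=E\cap\tilde\ell,\qquad \tilde E=y\vee\tilde\ell.\tag{2}$$

The right-hand sides depend only on $(y,E)$, and the two hyperboloids at $\ell$ have the same pairs $(y,E)$. Their transforms therefore have the same tangent planes along $\tilde\ell$, and the same cross vertex on it.

So each edge of $\tilde x$ has a well-defined ratio of weights. These ratios multiply to $1$ around each face, since they come from weights on that face. Hence they come from a function $\tilde\rho$ on $\mathbb Z^2$, and (a) holds. By (2), every solution has the same cross vertices, which proves uniqueness.

**The BKP equation.** The pole of the plane at infinity $\Omega$ with respect to $y_0y_3=y_1y_2$ is
$$\beta(\Omega)=[\rho_{12}X-\rho_2X_1-\rho_1X_2+\rho X_{12}].$$
Its image under $T$ is $\pi(\Omega)$, which lies in $\Omega$. So the last coordinate of $\rho_{12}\tilde X-\rho_2\tilde X_1-\rho_1\tilde X_2+\rho\tilde X_{12}$ vanishes. This is (1). ∎

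## 4. The weights are the τ-function

A **Lelieuvre field** of an A-net is a field $n$ of normals to the vertex planes such that
$$x_i-x=n_i\times n\qquad(i=1,2,3).\tag{3}$$
The edges (3) close up around a face exactly when $(n_{ij}-n)\times(n_j-n_i)=0$. This defines the **Moutard coefficients** $a^{ij}=-a^{ji}\ne0$ by
$$n_{ij}-n=a^{ij}(n_j-n_i).\tag{4}$$
Multiplying $n$ by $\lambda$ at black vertices and by $1/\lambda$ at white vertices preserves (3).

The existence of Lelieuvre fields is standard [BS, D]; we recall the argument. For arbitrary normals $m$ we have $x(w)-x(v)=\kappa_{vw}\,m(w)\times m(v)$ with $\kappa_{vw}=\kappa_{wv}\neq0$. Sum this around a face $vwv'w'$ and take scalar products with $m(v)$ and $m(v')$. Any three of the four normals are independent, so the two resulting equations give $\kappa_{vw}\kappa_{v'w'}=\kappa_{wv'}\kappa_{w'v}$. The lattice is bipartite and simply connected, so $\kappa_{vw}=\mu(v)\mu(w)$ for some function $\mu$. Take $n=\mu m$.

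From now on there are at least two layers. A weighted A-net is a **Weingarten family** if its layers are pre-hyperbolic nets and consecutive layers form Weingarten pairs.

**Theorem 2.** *A weighted A-net $(x,\rho)$ is a Weingarten family if and only if, for some Lelieuvre field and some $\varepsilon=\pm1$,*
$$a^{ij}=\varepsilon\,\frac{\rho_i\rho_j}{\rho\rho_{ij}}\qquad\text{for }ij=21,\ 23,\ 31.\tag{5}$$
*For every Lelieuvre field of $x$ and either sign, (5) has a solution equal to $1$ on the three coordinate axes. Every solution satisfies the BKP equation (1) with $\tilde\rho=\rho_3$.*

Let $e$ be an edge of a horizontal or vertical face $F$. Name the vertices $v,w,v',w'$ in cyclic order, with $e=vw$ and $v$ black. Define $a=a(F,e)$ and $q=q(F,e)$ by
$$n(v')-n(v)=a\,\bigl(n(w')-n(w)\bigr),\qquad q=a\,\frac{\rho(v)\rho(v')}{\rho(w)\rho(w')}.$$
The definition shows at once:

> $(*)$ Each of $a$ and $q$ takes equal values on opposite edges of $F$, and opposite values on adjacent edges.

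**Lemma 2.** *The plane $E_{F,e}(s)$ through $x(v)$, $x(w)$ and $[(1-s)X(w')+sX(v')]$ has normal*
$$(1-s)\,\rho(v)n(v)+s\,q\,\rho(w)n(w).$$
*Moreover, with $D=\det\bigl(n(v),n(w),n(w')\bigr)$,*
$$\det\bigl(x(w)-x(v),\ x(v')-x(v),\ x(w')-x(v)\bigr)=aD^2.\tag{6}$$

*Proof.* Put $f(y)=\langle n(v),y-x(v)\rangle$ and $g(y)=\langle n(w),y-x(w)\rangle$. By (3), $f$ vanishes at all corners except $v'$, and $g$ at all corners except $w'$. The remaining values are
$$f(x(v'))=\langle n(v),n(v')\times n(w)\rangle=-aD,\qquad g(x(w'))=\langle n(w),n(w')\times n(v)\rangle=D .$$
View $(1-s)\rho(v)f+sq\rho(w)g$ as a linear form on $\mathbb R^4$. It vanishes at $X(v)$ and $X(w)$. At $(1-s)X(w')+sX(v')$ it equals
$$s(1-s)D\,\bigl(q\rho(w)\rho(w')-a\rho(v)\rho(v')\bigr)=0 .$$
This proves the first claim.

By (3), $(x(w')-x(v))\times(x(w)-x(v))=-D\,n(v)$. So the determinant in (6) is $-Df(x(v'))=aD^2$. ∎

*Proof of Theorem 2.* Let $F$ be horizontal. The plane $E_{F,e}(s)$ contains both rulings through $[(1-s)X(v)+sX(w)]$, so it is the tangent plane there. The vectors $n(v)$ and $n(w)$ are independent. By Lemma 2, two adjacent hyperboloids are therefore tangent along $e$ exactly when their faces have the same $q$ at $e$.

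Now let $S$ be a vertical face at $e$. The cross vertex on its opposite edge lies in $E_{F,e}(\frac12)$ exactly when $E_{S,e}(\frac12)=E_{F,e}(\frac12)$, that is, when $q(S,e)=q(F,e)$. This is one half of (W). The other half is the same condition at the opposite edge of $S$.

So $(x,\rho)$ is a Weingarten family exactly when $q(F,e)$ is independent of $F$ at every horizontal edge $e$. By $(*)$ and connectedness, this means that for some constant $c\ne0$,
$$q(F,e)=\begin{cases}\ \ c&\text{if $e$ has direction }2,\\ -c&\text{if $e$ has direction }1.\end{cases}\tag{7}$$

For an $ij$-face and its edges of direction $i$, the number $q$ is $a^{ij}\rho\rho_{ij}/(\rho_i\rho_j)$ or its reciprocal, according to colour. Hence (7) with $c=\varepsilon$ is precisely (5). Black–white rescaling multiplies $c$ by $\lambda^2$, so $c=\pm1$ can always be achieved. This proves the equivalence, and Theorem 1(c) then gives the BKP equation.

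Finally, fix $n$ and $\varepsilon$. Solve the $21$-equation of (5) recursively on layer $0$, starting from the value $1$ on the axes. Then (7) holds on that layer with $c=\varepsilon$, so the layer is pre-hyperbolic. Extend it to all layers by Theorem 1, normalizing $\rho(0,0,k)=1$. Now (7) holds everywhere, necessarily with the same $c$. This is (5). ∎

## 5. Finite patches

The **twist** of a face $F$ at an edge $e$ is the sign of the determinant (6). It is the sense in which $e$ turns when moved along $F$ to the opposite edge. An A-net is **equi-twisted** with respect to its layers if, at each horizontal edge, all faces have the same twist. This is [HS, Definition 46] imposed on every cube.

**Theorem 3.** *For an A-net $x$ with any Lelieuvre field, the following are equivalent.*

*(a) $x$ is equi-twisted.*

*(b) Equation (5) holds for some sign $\varepsilon$ and some positive solution $\rho$ of the BKP equation.*

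*(c) $x$ carries a Weingarten family of hyperbolic nets.*

*In this case, the transforms of any hyperbolic net on one layer are hyperbolic nets.*

*Proof.* By (6), the twist is the sign of $a(F,e)$. So (a) and $(*)$ imply, just as for (7), that all the coefficients $a^{21},a^{23},a^{31}$ have one sign $\varepsilon$. The solution of (5) equal to $1$ on the axes is then positive, by recursion. This gives (b), and (b) implies (c) by Theorem 2.

In a Weingarten family of hyperbolic nets, $q/a>0$ on every face. So (7) shows that (c) implies (a).

Finally, assume (a) and consider any Weingarten family on $x$. At each horizontal edge the sign of $q/a$ is independent of the face. If one layer is hyperbolic, then $q/a>0$ on its faces, and hence on the adjacent vertical faces. So in each neighbouring layer the two ends of every edge have weights of equal sign. ∎

**Theorem 4.** *Choose a positive function $\Phi$ on $\mathbb Z^2$, positive numbers $\rho$ and vectors $n$ on the two axes, and one vector $\tilde n(0)$. Extend these data by*
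$$\frac{\rho_1\rho_2}{\rho\rho_{12}}=a:=\frac{\Phi+\Phi_{12}}{\Phi_1+\Phi_2},\qquad \tilde\rho=\Phi\rho,\qquad n_{12}-n=a(n_1-n_2),\tag{8}$$
$$\Phi_1(\tilde n_1-n)=\Phi(n_1-\tilde n),\qquad \Phi_2(\tilde n_2-n)=\Phi(\tilde n-n_2).\tag{9}$$
*For almost every choice of the vectors, (3) with $n_3=\tilde n$ defines a Weingarten pair of hyperbolic nets on all of $\mathbb Z^2$. Every such pair arises from (8) and (9), up to translation, the signs of $\rho$ and $\tilde\rho$, and the interchange of directions 1 and 2.*

Here "almost every" refers to independent standard Gaussian vectors. Prescribing $\Phi$ is the same as prescribing $a$ together with the values of $\Phi$ on the axes. The condition $\Phi_{12}>0$ then reads $a>\Phi/(\Phi_1+\Phi_2)$, which is the local lower bound of [HS, Proposition 51].

*Proof.* Given a pair, make its weights positive and put $\Phi=\tilde\rho/\rho$. Interchanging directions 1 and 2 reverses $\varepsilon$ in (5), so assume $\varepsilon=1$. Then (8) and (9) follow from (1), (4) and (5).

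Conversely, (8) determines $\rho$, $\tilde\rho$ and $n$ from the data, and the weights are positive. With $u=\Phi\tilde n$, system (9) becomes
$$u_1+u=\Phi_1n+\Phi n_1,\qquad u_2-u=\Phi_2n-\Phi n_2 .$$
The two resulting values of $u_{12}$ agree exactly when
$$(\Phi_1+\Phi_2)(n_{12}-n)=(\Phi+\Phi_{12})(n_1-n_2).$$
This holds by (8), so $\tilde n$ exists.

System (9) is invariant under $(n,\tilde n,\Phi)\mapsto(\tilde n,n,1/\Phi)$. The same computation therefore gives $\tilde n_{12}-\tilde n=\tilde a(\tilde n_1-\tilde n_2)$, where
$$\tilde a=\frac{\Phi^{-1}+\Phi_{12}^{-1}}{\Phi_1^{-1}+\Phi_2^{-1}}=\frac{\tilde\rho_1\tilde\rho_2}{\tilde\rho\tilde\rho_{12}} .$$
So (4) and (5) hold on all faces, and (3) defines a net with planar vertex stars. Theorem 2 finishes the proof once this net is shown to be nondegenerate.

It suffices that the following determinants are nonzero at every $z\in\mathbb Z^2$:
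$$\det(n,n_1,n_2),\quad\det(n,n_1,\tilde n),\quad\det(n,n_2,\tilde n),\quad\det(\tilde n,\tilde n_1,\tilde n_2),\quad\det(n_1,n_2,\tilde n).$$
The first four make all faces non-planar by (6), whose proof used only (3) and (4). The fifth gives (G), since otherwise the vertex planes with normals $n_1,n_2,\tilde n$ would share a line.

The equations can equally be solved from the axes through $z$. So $n,n_1,n_2,\tilde n$ can take arbitrary values at $z$. When $n(z)=0$, the fourth determinant is a nonzero multiple of the fifth, by (9). Thus each determinant is a nonzero polynomial in finitely many of the initial vectors. There are countably many of them, so almost surely none vanishes. ∎

## 6. Two remarks on genericity

**Coinciding points.** In Theorem 1(b) we have $E=\pi(\tilde y)$ and $\tilde E=\pi(y)$. So $y\vee\tilde y=E\cap\tilde E$ is a line unless $y$ is a fixed point of $T$, where the two hyperboloids touch. This case is set aside as non-generic in [HS].

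It occurs at no more than four points of $h$. Indeed, any fixed point satisfies $y\in\pi(y)=\beta(y)$, so it lies on $h$. A line of fixed points would be a ruling and would meet an edge line $\ell$. This is impossible because $T(\ell)=\tilde\ell$ is disjoint from $\ell$. So all eigenspaces of $T$ are one-dimensional.

**Condition (G) is needed.** Let $t$ be an injective real function on $\mathbb Z^2\times\{0,1\}$. Put $x=(1,-t,0)$ and $n=(t,1,0)$ at black vertices, and $x=(0,0,t)$ and $n=(t,0,1)$ at white vertices. This net has planar stars and non-planar faces, but violates (G). Its Moutard coefficients are $a^{ij}=(t_{ij}-t)/(t_j-t_i)$.

Equation (5) would imply $a^{21}/a^{23}=a^{21}_3/a^{23}_1$. This fails for generic $t$, since only the right-hand side varies with $t_{123}$. The proof of the equivalence in Theorem 2 does not use (G), so this net carries no Weingarten pair. Yet its lower layer carries a pre-hyperbolic net, obtained by solving the $21$-equation of (5).
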